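\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm{i}}

\title{The Exact Solution to the Problem of Searching\\ on $m$ Bounded Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A target is hidden on one of $m$ concurrent rays, at a distance $D$ from the origin for which lower and upper bounds are known. Bose, De Carufel and Durocher characterized the optimal search strategy for $m=2$ and conjectured a characterization for all $m$. We solve the problem for every $m\geq 2$ and every pair of bounds. We give an explicit equation for the optimal competitive ratio, describe all optimal strategies without assuming periodicity or monotonicity, and obtain the maximal reach in closed form. This proves the conjecture, apart from a degenerate range of non-optimal parameters, where we show that its first part fails. We also determine the sharp second-order term of the competitive ratio, and prove that it is $4\pi^2$ times the best term achievable without knowledge of the upper bound. Finally, we compute the optimal strategy to within $\varepsilon$ in a time that is doubly logarithmic in $1/\varepsilon$.
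\end{abstract}

\section{Introduction}

In the ray search problem, a searcher starts at the common endpoint of $m\geq2$ rays and must walk to an immobile target. It knows neither the ray containing the target nor the distance $D$ to it. The \emph{competitive ratio} $CR(f)$ of a deterministic strategy $f$ is the supremum, over all admissible targets, of the distance walked divided by $D$. If the searcher knows only that $D\geq\lambda>0$, then the optimal ratio is $1+2c_*$, where
$$c_*=\frac{m^m}{(m-1)^{m-1}} ;$$
see Gal~\cite{Gal} and Baeza-Yates et al.~\cite{BCR}. We study the case where the searcher knows that $\lambda\leq D\leq\Lambda$. The optimal ratio then depends only on $m$ and $\rho=\Lambda/\lambda$. The inverse question, to find the largest $\Lambda$ compatible with a given ratio, is the \emph{maximal reach problem}, studied on the line by Hipke et al.~\cite{HIKL}.

L\'opez-Ortiz and Schuierer~\cite{LS} proved that some optimal strategy is \emph{periodic} (it visits the rays in cyclic order) and \emph{monotone} (its depths do not decrease). They reduced the problem to a linear recurrence and gave an algorithm for the maximal reach. For fixed $m$, they showed that the optimal ratio is $1+2c_*-\Theta(1/\log^2\rho)$. Their upper bound comes from the strategy with depths
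\begin{equation}\label{eq:LS}
\sqrt{1+i/m}\,\Bigl(\frac{m}{m-1}\Bigr)^i\lambda\qquad(i\geq0),
\end{equation}
which makes no use of $\Lambda$. Related formulations were studied by Jaillet and Stafford~\cite{JS}, who consider the value of prior information about the target, and by Angelopoulos and Voss~\cite{AV}, who bound the search time rather than the distance.

Bose, De Carufel and Durocher~\cite{BDD} solved the case $m=2$ exactly. They found the optimal number of iterations, expressed the optimal ratio through a root of an explicit polynomial, and proved that the optimal periodic monotone strategy is unique. For $m>2$ they obtained a system of $m-1$ polynomial equations for each possible number of iterations. They conjectured which system and which of its solutions give the optimal strategy, and what that strategy converges to as $\rho\to\infty$.

This leaves three questions. What is the optimal strategy on $m$ rays, and is it unique? How quickly can it be computed? How much better is it than a strategy that ignores $\Lambda$?

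\subsection{Overview of Results}

We answer these questions for all $m\geq2$. Throughout, we scale so that $\lambda=1$ and write
$$r=m-1,\qquad \mu=m/r,\qquad L=\log_\mu\rho .$$
The solution is expressed by one family of polynomials in $1/c$:
\begin{equation}\label{eq:q}
q_k=0\quad(k<0),\qquad q_0=1,\qquad q_k(c)=q_{k-1}(c)-\frac{q_{k-m}(c)}{c}\quad(k\geq1).
\end{equation}
Explicitly, $q_k(c)=\sum_{0\leq j\leq k/m}\binom{k-rj}{j}(-c)^{-j}$. Let $\sigma_0=0$ and, for $n\geq1$, let $\sigma_n$ be the largest real zero of $q_{n+r}$. Put
\begin{equation}\label{eq:F}
F_n=q_{n+r}-\frac{q_n\,q_{n+2r}}{q_{n+r}},\qquad
\rho_n=\frac1{F_n(\sigma_{n+r})}=\frac{1}{q_{n+r}(\sigma_{n+r})}.
\end{equation}
The thresholds $\rho_n$ increase from $\rho_0=1$ to infinity. Our main result, Theorem~\ref{thm:main}, is that if $\rho_n\leq\rho<\rho_{n+1}$, then
$$CR(f_{opt})=1+2c,\qquad\text{where $c$ is the largest real solution of }F_n(c)=1/\rho .$$
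The optimal depths are explicit rational functions of $c$. Among all strategies, the optimal one is unique up to the names of the rays and the order of the first $m-1$ iterations. For $m=2$ we recover the characterization in~\cite{BDD}. The proof there rests on an explicit factorization that is not available for $m>2$. We use instead the fact that $\sigma_n$ is the spectral radius of a $0$--$1$ matrix.

Theorem~\ref{thm:bounds} gives trigonometric bounds on the optimal ratio for all $m$ and $\rho$. They imply, uniformly in $m$, that
$$CR(f_{opt})=1+2c_*-\pi^2\,\frac{mr\,c_*}{L^2}+O\!\left(\frac{m}{\ln^3\rho}\right).$$
For fixed $m$, Theorem~\ref{thm:limit} reduces the error to $O(1/\ln^4\rho)$ and identifies the limit of $f_{opt}$.

In Section~\ref{sec:reach} we obtain the maximal reach $P(c)$ for the ratio $1+2c$, together with the corresponding index $n=\nu(c)$. We then show that Algorithm~\ref{alg} comes within $\varepsilon$ of the optimal ratio in $O(N(\log N+\log\log(1/\varepsilon)))$ time, where $N=m+\lceil L\rceil$. As in~\cite{BDD}, the model is the Real RAM with elementary functions. Section~\ref{sec:conj} settles the conjecture of~\cite{BDD}. In Section~\ref{sec:oblivious} we prove that, for a strategy that does not depend on $\rho$, the best possible constant in place of $\pi^2$ is $1/4$.

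\begin{algorithm}[ht]
\caption{Searching on $m$ Bounded Rays ($K$ is a large absolute constant)}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $m\geq2$, $\rho\geq1$ and $0<\varepsilon<1/4$.
\ENSURE The depths of a periodic strategy with ratio at most $CR(f_{opt})+\varepsilon$.
\STATE Let $I=[\,r,\ C(\pi/(L+3m-2))\,]$, with $C$ as in~\eqref{eq:C}.
\STATE Halve $I$ a total of $\lceil K\log_2N\rceil$ times, keeping the solution of $P(c)=\rho$ in $I$.
\FOR{each endpoint $x$ of $I$}
\STATE Starting at $x$, apply $\lceil\log_2\log_2(4/\varepsilon)\rceil$ Newton steps to $\rho F_{\nu(x)}-1$, and add $\varepsilon/4$.
\STATE Keep $x$ as a candidate. Keep the result of the previous line if it is defined and lies in $I$.
\ENDFOR
\STATE Let $\tilde c$ be the smallest candidate with $P(\tilde c)\geq\rho$, and let $n=\nu(\tilde c)$.
\RETURN $\min\{\rho,P(\tilde c)\,b_i(\tilde c)\}$ for $0\leq i<n$, with $b_i$ as in~\eqref{eq:b}, followed by $m$ copies of $\rho$.
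\end{algorithmic}
\end{algorithm}

\section{Searching on $m$ Bounded Rays}\label{sec:main}

A strategy is a sequence of \emph{iterations}, numbered from $0$. In each one the searcher chooses any ray, walks to some \emph{depth} and returns to the origin. We cut all depths at $\rho$ and discard every iteration that reaches no new possible position of the target. Neither operation delays the discovery of any target. A strategy then has $n+m$ iterations for some $n\geq0$, exactly $m$ of which have depth $\rho$.

Let $d_j$ be the depth of iteration $j$. Let $y_j$ be the depth of the previous iteration on the same ray, or $1$ if there is none. The distances of the targets found in iteration $j$ have infimum $y_j$, so
\begin{equation}\label{eq:CR}
CR(f)=1+2\max_j\frac{d_0+\dots+d_{j-1}}{y_j}.
\end{equation}
Consider a periodic monotone strategy with depths $a_0,a_1,\dots$, and use the conventions
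$$a_{-1}=1,\qquad a_n=\dots=a_{n+r}=\rho,\qquad S_j=a_0+\dots+a_j .$$
Here $y_{i+m}=a_i$, so the ratio is at most $1+2c$ provided that
\begin{equation}\label{eq:sys}
S_{i+r}\leq c\,a_i\qquad(-1\leq i<n).
\end{equation}

For $n=0$ the only constraint is $r\rho\leq c$. For $n=1$, equality in~\eqref{eq:sys} means that $a_0+(r-1)\rho=c$ and $a_0+r\rho=ca_0$. Hence
$$a_0=\frac{r\rho}{c-1},\qquad \rho=\frac{c(c-1)}{(r-1)c+1}.$$
This improves on $n=0$ exactly when $a_0<\rho$, that is, when $c>m$. We shall see that the same rule governs every $n$: one more iteration helps exactly when the resulting depths stay below $\rho$.

We begin by solving the equations for a fixed $n$. Define
\begin{equation}\label{eq:b}
b_i=q_{n+r-1-i}-\frac{q_{n+2r}}{q_{n+r}}\,q_{n-1-i}\qquad(-1\leq i<n+r).
\end{equation}
These functions of $c$ also depend on $n$. They satisfy $b_{-1}=F_n$ and $b_n=\dots=b_{n+r-1}=1$.

\begin{theorem}\label{thm:fixed}
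Let $n\geq0$ and $\rho\geq1$.
\begin{enumerate}
\item On $(\sigma_n,\infty)$, the function $F_n$ is continuous and decreases strictly from $\infty$ to $0$.
\item Exactly one choice of a real $c$ and nonnegative $a_0,\dots,a_{n-1}$ gives equality throughout~\eqref{eq:sys}. In it, $c$ is the solution of $F_n(c)=1/\rho$ in $(\sigma_n,\infty)$, and $a_i=\rho\,b_i(c)$. Moreover, $1<a_0<\dots<a_{n-1}$.
\end{enumerate}
\end{theorem}

We write $f_n$ for this sequence of depths, used periodically. The proof relies on the $n\times n$ matrix $M_n$ whose entry $(i,k)$, for $0\leq i,k<n$, is $1$ if $k\leq i+r$ and $0$ otherwise. With $v_i=\max\{0,i+m-n\}$, the constraints~\eqref{eq:sys} for $i\geq0$ read
\begin{equation}\label{eq:matrix}
(cI-M_n)\,a\geq\rho\,v,\qquad a=(a_0,\dots,a_{n-1}).
\end{equation}

The matrix $M_n$ is irreducible. We use the following facts from Perron--Frobenius theory~\cite[Chapter 8]{HJ} about a nonnegative irreducible matrix $M$ with spectral radius $\sigma$. The number $\sigma$ is a simple eigenvalue with positive left and right eigenvectors, the \emph{Perron vectors}. Every proper principal submatrix has a smaller spectral radius. For $c>\sigma$, the matrix $(cI-M)^{-1}=\sum_{j\geq0}c^{-j-1}M^j$ has positive entries. If $x$ is a positive vector and $Mx\leq cx$ (respectively $Mx\geq cx$), then $\sigma\leq c$ (respectively $\sigma\geq c$).

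\begin{proposition}\label{prop:back}\
\begin{enumerate}
\item For $n\geq1$, the number $\sigma_n$ exists and is the spectral radius of $M_n$. In particular, $\sigma_n$ increases strictly with $n$, and $\sigma_n=n$ for $n\leq m$.
\item Let $n\geq0$ and $c>\sigma_n$. Then $q_{n+r}(c)>0$ and
\begin{gather}
b_0+\dots+b_{i+r}=c\,b_i\qquad(-1\leq i<n),\label{eq:beq}\\
(b_0,\dots,b_{n-1})=\sum_{j\geq0}c^{-j-1}M_n^jv .\label{eq:series}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c\neq0$. We solve the equations
\begin{equation}\label{eq:x}
x_0+\dots+x_{i+r}=cx_i\quad(-1\leq i<n),\qquad x_n=\dots=x_{n+r-1}=\beta .
\end{equation}
Define $x_{-2},\dots,x_{-m}$ by the recurrence $x_{i-1}=x_i-x_{i+r}/c$. Then $x_{-m}=x_{-1}-(x_0+\dots+x_{r-1})/c$, so the equation for $i=-1$ says that $x_{-m}=0$. The differences of consecutive equations say that the same recurrence holds for $0\leq i<n$. Read backwards, it is the recurrence~\eqref{eq:q}. Put $\gamma=x_{n-1}-\beta$. Comparing the $m$ initial terms $x_{n+r-1},\dots,x_{n-1}$, we find that~\eqref{eq:x} is equivalent to
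$$x_{n+r-1-k}=\beta q_k+\gamma q_{k-r}\quad(0\leq k\leq n+r),\qquad \beta q_{n+2r}+\gamma q_{n+r}=0 .$$

Taking $\beta=0$ shows that $c$ is an eigenvalue of $M_n$ if and only if $q_{n+r}(c)=0$. This proves the first part, since $M_n$ is a principal submatrix of $M_{n+1}$ and is the all-ones matrix for $n\leq m$. As $q_{n+r}\to1$ at infinity, $q_{n+r}$ is positive beyond $\sigma_n$. Taking $\beta=1$ now gives~\eqref{eq:beq}, and inverting $cI-M_n$ gives~\eqref{eq:series}.
\end{proof}

\begin{lemma}\label{lem:compare}
If nonnegative numbers $a_0,\dots,a_{n-1}$ satisfy~\eqref{eq:sys}, then $c>\sigma_n$ and $a_i\geq\rho\,b_i(c)$ for $-1\leq i<n$. In particular, $F_n(c)\leq1/\rho$. Moreover, $F_n(c)=1/\rho$ if and only if equality holds throughout~\eqref{eq:sys}, and in that case $a_i=\rho\,b_i(c)$ for all these $i$.
\end{lemma}

\begin{proof}
For $n=0$ this holds because $F_0(c)=r/c$. Let $n\geq1$ and let $w$ be a left Perron vector of $M_n$. By~\eqref{eq:matrix}, $(c-\sigma_n)\,w\cdot a\geq\rho\,w\cdot v>0$, so $c>\sigma_n$. Multiply~\eqref{eq:matrix} by the positive matrix $(cI-M_n)^{-1}$. We get $a_i\geq\rho b_i$ for $0\leq i<n$. These are all equalities if~\eqref{eq:matrix} is an equality, and they are all strict otherwise. The remaining claims follow from
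$$c\geq S_{r-1}\geq\rho(b_0+\dots+b_{r-1})=c\rho F_n(c).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The case $n=0$ is immediate, so let $n\geq1$. By~\eqref{eq:beq} and~\eqref{eq:series}, each of $b_{-1},\dots,b_{n-1}$ is a nonzero power series in $1/c$ with nonnegative coefficients and no constant term. Hence $F_n$ is continuous and decreases strictly to $0$. By~\eqref{eq:beq}, we also have $b_{-1}<b_0<\dots<b_{n-1}$ and $cb_i\geq b_{i+1}$. If $w$ is a left Perron vector of $M_n$, then $\sum_{i=0}^{n-1}w_ib_i=w\cdot v/(c-\sigma_n)$. Therefore $b_{n-1}\to\infty$ as $c\downarrow\sigma_n$, and so $F_n\geq c^{-n}b_{n-1}\to\infty$. In the second part, existence follows from~\eqref{eq:beq} and uniqueness from Lemma~\ref{lem:compare}.
\end{proof}

It remains to choose $n$ and to compare $f_n$ with arbitrary strategies.

\begin{theorem}\label{thm:main}
We have $1=\rho_0<\rho_1<\cdots$ and $\rho_n\to\infty$. Suppose that $\rho_n\leq\rho<\rho_{n+1}$, and let $c$ be the largest real solution of $F_n(c)=1/\rho$.
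\begin{enumerate}
\item We have $\sigma_{n+r}\leq c<\sigma_{n+m}$.
\item The strategy $f_n$ is monotone and optimal, and $CR(f_n)=1+2c$.
\item The optimal strategies are exactly those obtained from $f_n$ by renaming the rays and reordering the first $m-1$ iterations.
\end{enumerate}
\end{theorem}

If $n\geq1$ and $\rho=\rho_n$, then $a_{n-1}=\rho$, the last iteration is discarded, and $f_n=f_{n-1}$. For $m=3$, the first thresholds are $1$, $3/2$, $1+2/\sqrt3$ and $(3+\sqrt{13})/2$.

The proof has three ingredients. The first is the known reduction to periodic monotone strategies (see~\cite{Gal,JS,LS}), which we prove together with its case of equality.

\begin{lemma}\label{lem:sort}
Let $f$ be any strategy with $n+m$ iterations and $CR(f)\leq1+2c$. Then its sorted depths $a_0\leq\dots\leq a_{n-1}<a_n=\dots=a_{n+r}=\rho$ satisfy~\eqref{eq:sys}. If equality holds throughout~\eqref{eq:sys}, then $f$ is the periodic strategy with these depths, up to the names of the rays and the order of the first $r$ iterations.
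\end{lemma}

\begin{proof}
The numbers $y_j$ consist of $m$ ones together with $a_0,\dots,a_{n-1}$. Fix $-1\leq i<n$. At least $i+m+1$ iterations have $y_j\leq a_i$, so the last of them has $j\geq i+m$. By~\eqref{eq:CR},
$$ca_i\geq cy_j\geq d_0+\dots+d_{j-1}\geq d_0+\dots+d_{i+r}\geq S_{i+r}.$$
Suppose that equality holds for all $i$. Then $j=i+m$, $y_{i+m}=a_i$ and $d_0+\dots+d_{i+r}=S_{i+r}$. Hence $d_0,\dots,d_{r-1}$ is a permutation of $a_0,\dots,a_{r-1}$, and $d_k=a_k$ for $k\geq r$. By Theorem~\ref{thm:fixed}, $1<a_0<\dots<a_{n-1}$. So for $0\leq i<n$, iteration $i+m$ returns to the ray of the unique iteration of depth $a_i$. The first $m$ iterations are the first visits to the $m$ rays.
\end{proof}

The second ingredient compares consecutive values of $n$.

\begin{lemma}\label{lem:switch}
For $n\geq1$ and $c>\sigma_n$, the three numbers
$$c-\sigma_{n+r},\qquad 1-b_{n-1}(c)=\frac{q_{n+2r}(c)}{q_{n+r}(c)},\qquad F_{n-1}(c)-F_n(c)$$
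are all positive, all zero or all negative. If they are zero, then $(b_0,\dots,b_{n+r-1})$ is a right Perron vector of $M_{n+r}$.
\end{lemma}

\begin{proof}
Apply $cI-M_{n+r}$ to the positive vector $(b_0,\dots,b_{n+r-1})$. By~\eqref{eq:beq}, the first $n$ entries of the result vanish and the last $r$ equal $c(1-b_{n-1})$. Multiplying by a left Perron vector of $M_{n+r}$ shows that the first two numbers have the same sign. The last assertion also follows.

Let $b_i'$ denote~\eqref{eq:b} with $n-1$ in place of $n$, and put $x_i=b_i'-b_i$. Then $x_{n-1}=1-b_{n-1}$, $x_k=0$ for $n\leq k\leq n+r-2$, and $cx_i=x_0+\dots+x_{i+r}$ for $-1\leq i\leq n-2$. If $n\geq2$, this gives $(cI-M_{n-1})(x_0,\dots,x_{n-2})=x_{n-1}u$ for a nonzero vector $u\geq0$. Thus, for every $n\geq1$, all of $x_0,\dots,x_{n-1}$ have the sign of $x_{n-1}$. So does $F_{n-1}-F_n=(x_0+\dots+x_{r-1})/c$.
\end{proof}

Proposition~\ref{prop:back} and Lemma~\ref{lem:switch}, applied with $n+1$, give a sign test:
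\begin{equation}\label{eq:sign}
\sigma_{n+r}<c\leq\sigma_{n+m}\quad\Longrightarrow\quad q_0(c),\dots,q_{n+2r}(c)>0\geq q_{n+2r+1}(c).
\end{equation}

The third ingredient locates $\sigma_n$. We write a root of the characteristic equation $z^m=c(z-1)$ in polar form. This equation was analysed in~\cite{LS}, and parametrizations of this kind are used by Forg\'acs and Tran~\cite{FT} to locate zeros of recursively defined polynomials. For $0<\theta<\pi/m$, let
\begin{equation}\label{eq:C}
R=\frac{\sin m\theta}{\sin r\theta},\qquad
C(\theta)=\frac{\sin^m m\theta}{\sin\theta\,\sin^r r\theta},\qquad
h(s)=R^{s+1}\,\frac{\sin((s+m)\theta)}{\sin r\theta}.
\end{equation}
For $m=2$ we have $C(\theta)=4\cos^2\theta$. The number $z=Re^{\ii\theta}$ satisfies $z-1=e^{\ii m\theta}\sin\theta/\sin r\theta$, and hence $z^m=C(\theta)(z-1)$. Since $h(s)$ is a constant multiple of the imaginary part of $z^{s+m}$,
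\begin{equation}\label{eq:hrec}
h(s+r)=C(\theta)\bigl(h(s)-h(s-1)\bigr)\qquad(s\in\mathbb R).
\end{equation}
Also $h(-m)=0$ and $h(-1)=1$. Summing~\eqref{eq:hrec} over $s=-r,\dots,i$ gives
\begin{equation}\label{eq:hsum}
h(0)+\dots+h(i+r)=C(\theta)\,h(i)\qquad(i\geq-1).
\end{equation}
Let $G(x)=\ln(x/\sin x)=\sum_{k\geq1}g_kx^{2k}$ for $|x|<\pi$. All the $g_k$ are positive, and $g_1=1/6$. We have
\begin{equation}\label{eq:G}
\ln\frac{\mu}{R}=G(m\theta)-G(r\theta),\qquad
\ln\frac{c_*}{C(\theta)}=\sum_{k\geq1}g_k\bigl(m^{2k+1}-r^{2k+1}-1\bigr)\theta^{2k}.
\end{equation}
The last series has positive coefficients and begins with $mr\theta^2/2$. Thus $R<\mu$, and $C$ decreases strictly from $c_*$ to $0$ on $(0,\pi/m)$.

\begin{proposition}\label{prop:sigma}
For all $n\geq1$,
$$C\!\left(\frac{\pi}{n+m}\right)\leq\sigma_n\leq C\!\left(\frac{\pi}{n+2m-2}\right).$$
In particular, $\sigma_n<c_*$ and $\sigma_n\to c_*$.
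\end{proposition}

\begin{proof}
For both angles the vector $h=(h(0),\dots,h(n-1))$ is positive. For $\theta=\pi/(n+m)$, the numbers $h(n),\dots,h(n+r-1)$ are nonpositive, so~\eqref{eq:hsum} gives $M_nh\geq C(\theta)h$. For $\theta=\pi/(n+2r)$ they are nonnegative, so $M_nh\leq C(\theta)h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\rho_0=1/F_0(r)=1$. By Lemma~\ref{lem:switch}, $F_n(\sigma_{n+m})=F_{n+1}(\sigma_{n+m})$. Hence $1/F_n$ maps $[\sigma_{n+r},\sigma_{n+m}]$ increasingly onto $[\rho_n,\rho_{n+1}]$. This shows that the thresholds increase and proves the first part.

Since $c\geq\sigma_{n+r}$, Lemma~\ref{lem:switch} gives $a_{n-1}\leq\rho$ when $n\geq1$. So $f_n$ is a monotone strategy, and its ratio is $1+2c$. Its depths satisfy $a_i-a_{i-1}=a_{i+r}/c\geq1/c_*$ for $0\leq i<n$. Taking $\rho=\rho_n$ gives $\rho_n\geq1+n/c_*$, so $\rho_n\to\infty$.

Now let $f$ be any strategy with $CR(f)\leq1+2c$. Let it have $k+m$ iterations and sorted depths $a_i'$. Lemmas~\ref{lem:sort} and~\ref{lem:compare} give $c>\sigma_k$ and
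$$F_k(c)\leq1/\rho=F_n(c).$$
If $k\geq1$, they also give $\rho\,b_{k-1}(c)\leq a_{k-1}'<\rho$, where $b_{k-1}$ is defined with $k$ in place of $n$. Lemma~\ref{lem:switch} then gives $\sigma_{k+r}<c<\sigma_{n+m}$. Hence $k\leq n$ in all cases.

By Lemma~\ref{lem:switch} again, $F_k(c)\geq F_{k+1}(c)\geq\dots\geq F_n(c)$. All these values are therefore equal. This forces either $k=n$, or $k=n-1$ and $c=\sigma_{n+r}$. In the latter case $f_k=f_n$. Since $F_k(c)=1/\rho$, the equality cases of Lemmas~\ref{lem:compare} and~\ref{lem:sort} show that $f$ is $f_n$ up to the stated symmetries. These symmetries do not change~\eqref{eq:CR}, so $CR(f)=1+2c$. This proves the second and third parts.
\end{proof}

We next estimate the optimal ratio and the optimal $n$ directly in terms of $\rho$. In the rest of this section, $n$ and $c$ are as in Theorem~\ref{thm:main}, $f_{opt}=f_n$, and $T>m$ is defined by
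$$CR(f_{opt})=1+2\,C(\pi/T).$$

\begin{theorem}\label{thm:bounds}\
\begin{enumerate}
\item For all $m\geq2$ and $\rho\geq1$,
$$L+m-1<T\leq L+3m-2\qquad\text{and}\qquad L-m<n\leq L+m-1 .$$
\item For $\rho\geq2$, with an absolute implied constant,
$$CR(f_{opt})=1+2c_*-\pi^2\,\frac{mr\,c_*}{L^2}+O\!\left(\frac{m}{\ln^3\rho}\right).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} and Proposition~\ref{prop:sigma} give
\begin{equation}\label{eq:Tn}
n+2m-1\leq T<n+3m-2 .
\end{equation}
For the first part it is therefore enough to prove that $L<n+m$ and $T\leq L+3m-2$.

\medskip\noindent\emph{Lower bounds.} Since $\rho<\rho_{n+1}$, the inequality $L<n+m$ will follow from
\begin{equation}\label{eq:rhon}
\rho_j\leq\mu^{j+r}\qquad(j\geq0).
\end{equation}
Put $p=j+r$, choose $\theta$ with $C(\theta)=\sigma_p$, and evaluate every $q_k$ at $\sigma_p$. Then $q_{p+r}=0$, and $q_k>0$ for $0\leq k<p+r$. By~\eqref{eq:q}, the sequence $q_0,\dots,q_{p+r}$ is non-increasing. Its decrements $q_{k-m}/\sigma_p$ are therefore non-increasing for $p<k\leq p+r$. By this convexity,
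$$q_{p+k}\leq(1-k/r)\,q_p\leq\mu^{-k}q_p\qquad(0\leq k<r).$$
The recurrence and $q_{p+r}=0$ also give the polynomial identity
$$\Bigl(1-x+\frac{x^m}{\sigma_p}\Bigr)\sum_{k=0}^{p+r-1}q_kx^k=1+\frac{x^{p+m}}{\sigma_p}\sum_{k=0}^{r-1}q_{p+k}x^k .$$
The left side vanishes at $x=z$. Since $R<\mu$ and $R^m/\sigma_p=\sin\theta/\sin r\theta$, we obtain
$$1\leq q_pR^p\,\frac{r\sin\theta}{\sin r\theta}\leq q_pR^pe^{G(r\theta)}.$$
As $G$ is convex and $G(0)=0$, we have $\ln(\mu/R)\geq G(r\theta)/r$. Since $p\geq r$, it follows that $1\leq q_p\mu^p$. This is~\eqref{eq:rhon}.

\medskip\noindent\emph{Upper bounds.} Let $U=L+3m-2=L+3r+1$ and $\theta=\pi/U$. We construct a strategy from $h$. Note that $m\theta\leq\pi/2$ and $r\theta\leq\pi/3$. The functions $G'(x)/x$ and $-x^{-2}\ln\cos x$ are increasing. Comparing with their values at $\pi/2$ and $\pi/3$, respectively, gives
$$\ln\frac\mu R\leq\frac{4r+2}{U^2},\qquad
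\ln(2\cos r\theta)\geq\Bigl(1-\frac{9r^2}{U^2}\Bigr)\ln2=\frac{(L+1)(L+1+6r)\ln2}{U^2}.$$
Now $6r(L+1)\ln2\geq4rL$ and $(L+1)^2\ln2\geq2L$. Hence $2\cos r\theta\geq(\mu/R)^L$. As $R\geq1$,
$$h(L)=2R^{L+1}\cos r\theta\geq\mu^L=\rho .$$
The function $h$ is positive and log-concave on $(-m,L+2r)$. By~\eqref{eq:hrec}, $h(s)\geq h(s-1)$ for $0\leq s\leq L+r$. Thus $h(L+r)\geq\rho$, and $h\geq\rho$ on $[L,L+r]$ by log-concavity.

Let $k\leq\lceil L\rceil$ be the least nonnegative integer with $h(k)\geq\rho$. By log-concavity, $h(k),\dots,h(k+r-1)\geq\rho$. Use the depths $h(0),\dots,h(k-1)$ followed by $m$ copies of $\rho$. By~\eqref{eq:hsum}, they satisfy~\eqref{eq:sys} with $k$ and $C(\theta)$ in place of $n$ and $c$. Hence $T\leq U$.

\medskip\noindent\emph{The expansion.} By~\eqref{eq:Tn}, $m\pi/T\leq2\pi/3$. So~\eqref{eq:G} gives, uniformly in $m$,
$$C(\pi/T)=c_*\Bigl(1-\frac{\pi^2mr}{2T^2}+O\bigl(m^4/T^4\bigr)\Bigr).$$
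The second part follows because $L<T<L+3m$, $L\geq r\ln\rho$ and $c_*=m\mu^r<3m$.
\end{proof}

For fixed $m$, we can determine $T$ up to an error that tends to zero. Let $\ell$ be the piecewise linear interpolation of $\log_\mu$ between the powers of $\mu$, that is,
$$\ell\bigl(\mu^j(1+s/r)\bigr)=j+s\qquad(j\in\mathbb Z,\ 0\leq s\leq1).$$

\begin{theorem}\label{thm:limit}
Fix $m$ and let $\rho\to\infty$.
\begin{enumerate}
\item We have
$$CR(f_{opt})=1+2\,C\!\left(\frac{\pi}{\ell(2\rho)+(4m-5)/3}\right)+O\!\left(\frac1{\ln^4\rho}\right).$$
For large $\rho$, the optimal $n$ is one of the two integers $\lfloor\ell(2\rho)-m\pm\frac12\rfloor$.
\item For each fixed $i$, the depth $a_i$ of $f_{opt}$ equals $f_\infty(i)+O(1/\ln\rho)$, where
$$f_\infty(i)=\frac{i+m}{m-1}\Bigl(\frac m{m-1}\Bigr)^{i+1}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta=\pi/T$, which is $\Theta(1/\ln\rho)$. The generating function of the $q_k(c)$ is $1/(1-x+x^m/c)$. Its poles $\zeta$ are simple, since a multiple pole requires $\zeta=\mu$ and $c=c_*$. Partial fractions give
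$$q_k=\sum_\zeta\frac{\zeta^{-k}}{m-r\zeta}.$$
For $c=c_*$, the poles are the numbers $\mu\omega$ with $(\omega-1)(1+\omega+\dots+\omega^r-m)=0$. Here $\omega=1$ is a double root, and all other roots have $|\omega|>1$ by the triangle inequality. So for small $\theta$, the two poles near $\mu$ are $z$ and $\bar z$. The others contribute $O((\eta\mu)^{-k})$ for some fixed $\eta>1$.

Put $\delta=(m+1)/3$. From $R=\mu\bigl(1-(2m-1)\theta^2/6+O(\theta^4)\bigr)$ we get
$$m-rz=-\ii m\theta\,e^{\ii\delta\theta}\bigl(1+O(\theta^2)\bigr).$$
Therefore, for $k=T+O(1)$,
$$q_k=\frac{2R^{-k}}{m\theta}\Bigl(\sin((k+\delta)\theta)+O(\theta^2)\Bigr),\qquad R^{-k}=\mu^{-k}(1+O(\theta)).$$
Let $s=T-n-2r-\delta$, which is bounded by~\eqref{eq:Tn}. For each fixed integer $j$, we obtain
$$q_{n+2r-j}=\frac2m\,\mu^{j-n-2r}\bigl(s+j+O(\theta)\bigr).$$
By~\eqref{eq:sign} and continuity, $q_{n+2r}\geq0\geq q_{n+2r+1}$. Hence $s$ lies within $O(\theta)$ of $[0,1]$. Substitute into~\eqref{eq:b}, and use the identity $(s+j)(s+r)-s(s+j+r)=jr$ with $j=i+m$. For each fixed $i\geq-1$, this gives
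$$b_i=\frac2m\,\mu^{i+m-n-2r}\Bigl(\frac{(i+m)\,r}{s+r}+O(\theta)\Bigr).$$
Since $a_i=b_i/b_{-1}$, the second part follows.

Since $\rho=1/b_{-1}$, we also get $2\rho=\mu^{n+m}(1+s/r)(1+O(\theta))$. The function $x\mapsto\ell(e^x)$ is Lipschitz, so $\ell(2\rho)=n+m+s+O(\theta)$. This gives the two candidates for $n$, as well as
$$T=\ell(2\rho)+\frac{4m-5}{3}+O(\theta).$$
Finally, the derivative of $C(\pi/T)$ with respect to $T$ is $O(\theta^3)$ by~\eqref{eq:G}.
\end{proof}

\section{Maximal Reach on $m$ Rays}\label{sec:reach}

For $r<c<c_*$, let $\nu(c)$ be the integer $n$ with $\sigma_{n+r}<c\leq\sigma_{n+m}$, and let $\nu(r)=0$. By~\eqref{eq:sign}, no root needs to be computed to find it: for $c>r$, the first nonpositive term of $q_0(c),q_1(c),\dots$ has index $\nu(c)+2m-1$.

\begin{corollary}
Let $r\leq c<c_*$ and $n=\nu(c)$. The maximal reach for the competitive ratio $1+2c$ is $\Lambda=\lambda P(c)$, where
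$$P(c)=\frac{q_{n+r}(c)}{q_{n+r}(c)^2-q_n(c)\,q_{n+2r}(c)} .$$
The reach and a strategy attaining it can be computed exactly with $O(n+m)$ arithmetic operations and comparisons.
\end{corollary}

\begin{proof}
We have $P=1/F_n$ on $[\sigma_{n+r},\sigma_{n+m}]$. By Theorem~\ref{thm:main} and its proof, $P$ is an increasing bijection from $[r,c_*)$ onto $[1,\infty)$, and the optimal ratio for $\rho$ is $1+2P^{-1}(\rho)$. The computation uses only~\eqref{eq:q} and~\eqref{eq:b}.
\end{proof}

To pass from $\rho$ to $c$ we must invert $P$. Bisection, as proposed in~\cite{LS}, gains one bit per step. We show that after $O(\log N)$ such steps, Newton's method converges quadratically.

\begin{theorem}\label{thm:alg}
Let $N=m+\lceil L\rceil$. Algorithm~\ref{alg} returns a strategy with ratio at most $CR(f_{opt})+\varepsilon$ in $O(N(\log N+\log\log(1/\varepsilon)))$ time. The implied constant is absolute.
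\end{theorem}

\begin{proof}
By Theorem~\ref{thm:bounds}, the initial interval contains the solution $c$ of $P(c)=\rho$. By Proposition~\ref{prop:sigma}, $\nu<N$ on this interval. Each bisection step therefore takes $O(N)$ time. So does each Newton step, since~\eqref{eq:q} can be differentiated.

We first bound derivatives. Fix $1\leq n<N$, and let $\theta=\pi/(n+2r)$, $c_0=C(\theta)$ and $\Delta=(\sigma_{n+r}-c_0)/3$. We have $\sigma_{n+r}\geq C(\pi/(n+2r+1))$ and $\sigma_{n+r}\geq1$, so~\eqref{eq:G} gives $\Delta\geq N^{-O(1)}$. Since $m\theta\leq2\pi/3$ and $n\theta\leq\pi$, it also shows that $(R/\mu)^n$ is bounded below by a positive absolute constant. Hence
$$N^{-O(1)}\leq\mu^{-i}h(i)\leq N^{O(1)}\qquad(0\leq i<n).$$
Only the last $r$ entries of $v$ can be nonzero, and they are at most $r$. Thus $v\leq N^{O(1)}\mu^{-n}h$. The proof of Proposition~\ref{prop:sigma} showed that $M_nh\leq c_0h$. So~\eqref{eq:series} gives
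$$b_i(c_0+\Delta)\leq N^{O(1)}\mu^{i-n}\qquad(-1\leq i<n),$$
where for $i=-1$ we use $b_{-1}\leq b_0$. The series for $b_i$ has nonnegative coefficients, so the same bound holds for $|b_i(\zeta)|$ at all complex $\zeta$ with $|\zeta|\geq c_0+\Delta$. Cauchy's estimates now yield
\begin{equation}\label{eq:deriv}
|b_{n-1}'(x)|\leq N^{O(1)},\qquad|F_n''(x)|\leq N^{O(1)}\mu^{-n}\qquad(x\geq\sigma_{n+r}-\Delta).
\end{equation}

At $\sigma_{n+r}$ we have $b_{n-1}=1$. At $\sigma_{n+m}$ we have $q_{n+2r+1}=0$, and hence $b_{n-1}=1-1/\sigma_{n+m}$. By~\eqref{eq:deriv}, $\sigma_{n+m}-\sigma_{n+r}\geq N^{-O(1)}$. For $n=0$ this gap is $1$, and the bound on $F_0''$ holds with $\Delta=1/2$. Therefore, if $K$ is large enough, one endpoint $x$ of the final interval $I$ has $\nu(x)=\nu(c)$.

Let $n=\nu(c)$ and $\Phi=\rho F_n-1$. By~\eqref{eq:rhon}, $\rho\leq\mu^{n+m}\leq4\mu^n$. Hence $|\Phi''|\leq B$ within distance $\Delta$ of $c$, for some $1\leq B\leq N^{O(1)}$. The series for $F_n$ gives $|\Phi'(c)|\geq\rho F_n(c)/c\geq1/(3m)$. If $K$ is large enough, the length of $I$ is at most $\min\{\Delta,1/(12mB)\}$, and $|\Phi'|\geq1/(6m)$ within that distance of $c$. The errors of Newton's method started at $x$ then satisfy $E_{k+1}\leq3mB\,E_k^2$, so $E_k\leq2^{-2^k}$.

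This run ends, after the addition of $\varepsilon/4$, in $[c,c+\varepsilon/2]$. If its result lies outside $I$, then the right endpoint of $I$ lies in $[c,c+\varepsilon/2]$. In both cases $c\leq\tilde c\leq c+\varepsilon/2$. The output is the optimal strategy for the bound $P(\tilde c)\geq\rho$, cut at depth $\rho$. Its ratio is at most $1+2\tilde c$.
\end{proof}

\section{The Conjecture of Bose, De Carufel and Durocher}\label{sec:conj}

We recall the notation of~\cite{BDD}. For $\overline x=(x_0,\dots,x_{m-2})$, let $|\overline x|=x_0+\dots+x_{m-2}$. Define
$$p_{-1}=1,\qquad p_i=x_i\quad(0\leq i<r),\qquad p_{i+r}=|\overline x|\,(p_i-p_{i-1})\quad(i\geq0).$$
Call $\overline x$ \emph{ordered} if $0\leq x_0\leq\dots\leq x_{m-2}$. Let $\overline\alpha_n$ be the ordered solution of $p_n=\dots=p_{n+m-2}=0$ that maximizes $|\overline x|$. The conjecture in~\cite[Section 5]{BDD} makes four assertions.
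\begin{enumerate}
\item[(C1)] For every $n$, the system $p_n=\dots=p_{n+m-2}=\rho$ has exactly one ordered solution $\overline a$ with $|\overline a|>|\overline\alpha_n|$. It is the only possible choice for the first $m-1$ depths of $f_n$.
\item[(C2)] If $p_n(\overline\alpha_{n+m-1})\leq\rho<p_n(\overline\alpha_{n+m})$, then $f_n$ is optimal and $|\overline\alpha_{n+m-1}|\leq|\overline a|<|\overline\alpha_{n+m}|$.
\item[(C3)] The optimal strategy converges to $f_\infty$ as $\rho\to\infty$.
\item[(C4)] We have $0\leq|\overline\alpha_n|\leq|\overline\alpha_{n+1}|<c_*$, and $|\overline\alpha_n|=|\overline\alpha_{n+1}|$ exactly when $n\leq m-3$.
\end{enumerate}
In~\cite{BDD} the formula for $f_\infty$ is written out only for $m=2$, where it is the member with the largest $a$ in the family of strategies $(ai+b)\mu^i$ given there. The strategy $f_\infty$ of Theorem~\ref{thm:limit} is that member for general $m$.

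\begin{theorem}\label{thm:conj}
Assertions (C2), (C3) and (C4) hold for all $m\geq2$. Assertion (C1) holds unless $1\leq n\leq m-2$ and $\rho<\rho_n$. In that case the system has no ordered solution.
\end{theorem}

The exception never concerns the optimal $n$, but it does occur for every $m\geq3$. For example, let $m=3$, $n=1$ and $\rho=1$. The system gives $x_1=1$ and $x_0^2=2$, so no solution is ordered.

\begin{proof}
Put $a_i=p_i(\overline x)$ and $c=|\overline x|$. Summing the recurrence gives $S_{i+r}=ca_i$ for all $i\geq-1$. Conversely, suppose that $a_{-1}=1$ and that these equations hold for $-1\leq i<n$. Then $\overline x=(a_0,\dots,a_{r-1})$ satisfies $|\overline x|=c$ and $p_i(\overline x)=a_i$ for $i<n+r$.

We first determine $\overline\alpha_n$. If $n\leq m-2$, its defining equations include $x_{m-2}=0$, so $\overline\alpha_n=0$. Let $n\geq r$. The solutions with $c\neq0$ correspond to the real eigenvectors of $M_n$ with eigenvalue $c$, normalized by $S_{r-1}=c$. The right Perron vector is non-decreasing, because its entries are proportional to its partial sums. Hence $|\overline\alpha_n|=\sigma_n$, and $p_0(\overline\alpha_n),\dots,p_{n-1}(\overline\alpha_n)$ is the normalized Perron vector of $M_n$. Now (C4) follows from Propositions~\ref{prop:back} and~\ref{prop:sigma}.

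By Lemma~\ref{lem:switch}, for $n\geq1$ the normalized Perron vector of $M_{n+r}$ is $\rho_n(b_0,\dots,b_{n+r-1})$, evaluated at $\sigma_{n+r}$. Its entries of index at least $n-1$ equal $\rho_n$. For $n=0$ it is the all-ones vector. Thus, for all $n\geq0$,
$$p_n(\overline\alpha_{n+m-1})=\rho_n,\qquad p_n(\overline\alpha_{n+m})=\rho_{n+1}.$$
So (C2) follows from Theorem~\ref{thm:main}, and (C3) is part of Theorem~\ref{thm:limit}.

By Theorem~\ref{thm:fixed}, the system in (C1) has exactly one solution $\overline a$ whose depths $a_0,\dots,a_{n-1}$ are nonnegative. It is also the only solution with $c>\sigma_n$, since $(cI-M_n)^{-1}$ is then positive. If $n=0$ or $n\geq r$, then $\overline a$ is ordered and $|\overline\alpha_n|=\sigma_n$, so (C1) holds.

Finally, let $1\leq n\leq m-2$. The depths $a_0,\dots,a_{n-1}$ and $a_n=\rho$ are now among the coordinates of $\overline x$. So an ordered solution must equal $\overline a$, and $\overline a$ is ordered if and only if $a_{n-1}\leq\rho$. By Lemma~\ref{lem:switch}, this is equivalent to $c\geq\sigma_{n+r}$, that is, to $\rho\geq\rho_n$. The condition $|\overline a|>|\overline\alpha_n|=0$ holds automatically.
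\end{proof}

\section{Searching Without the Upper Bound}\label{sec:oblivious}

Let $f$ be a single strategy on $m$ unbounded rays, and let $CR_\rho(f)$ be its competitive ratio over the targets with $1\leq D\leq\rho$. We measure its gain over $1+2c_*$ by
$$\Gamma_\rho(f)=\frac{L^2}{mr\,c_*}\bigl(1+2c_*-CR_\rho(f)\bigr).$$
For the optimal strategy, which depends on $\rho$, the same quantity tends to $\pi^2$ by Theorem~\ref{thm:bounds}.

\begin{theorem}\label{thm:oblivious}
Fix $m\geq2$. Every strategy $f$ satisfies $\liminf_{\rho\to\infty}\Gamma_\rho(f)\leq1/4$. For the strategy~\eqref{eq:LS} of L\'opez-Ortiz and Schuierer, $\Gamma_\rho(f)\to1/4$.
\end{theorem}

The constant $1/4$ is the one in Kneser's classical oscillation criterion for $y''+\kappa y/t^2=0$. Our proof adapts the comparison argument behind that criterion.

\begin{proof}
Suppose that the lower limit exceeds $1/4$. Then there is a $\kappa>mr/8$ such that $CR_\rho(f)\leq1+2c_*(1-\kappa/L^2)$ for all large $\rho$. Discard useless iterations and sort the depths as $a_0\leq a_1\leq\cdots$. They tend to infinity, because every bounded region is searched in finite time. The counting argument of Lemma~\ref{lem:sort}, with $\rho\downarrow a_i$, gives
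$$S_{i+r}\leq c_*\bigl(1-\kappa/\log_\mu^2a_i\bigr)\,a_i$$
for all large $i$. Put $u_i=\mu^{-i}S_i>0$. Since $a_i=S_i-S_{i-1}$ and $c_*=m\mu^r$, we obtain
$$m\,u_i\geq r\,u_{i-1}+\bigl(1+\kappa/\log_\mu^2a_i\bigr)\,u_{i+r}.$$
The sequence $V_i=\sum_{j=0}^{r-1}(r-j)u_{i+j}$ satisfies $V_{i+1}-2V_i+V_{i-1}=ru_{i-1}-mu_i+u_{i+r}$, so it is eventually concave. Hence $u_i=O(i)$ and $\log_\mu a_i\leq(1+o(1))\,i$. After decreasing $\kappa$ slightly, we still have $\kappa>mr/8$ and, for all large $i$,
\begin{equation}\label{eq:super}
m\,u_i\geq r\,u_{i-1}+(1+\kappa/i^2)\,u_{i+r}.
\end{equation}

Choose $\omega>0$ such that $\kappa_0=\frac{mr}2(\frac14+\omega^2)<\kappa$. Let $\varphi(t)=\sqrt t\,\sin(\omega\ln t)$ and $J=[1,e^{\pi/\omega}]$. Then $\frac{mr}2\varphi''=-\kappa_0\varphi/t^2$. For $g=\varphi+\eta\varphi^2$ with a small $\eta>0$,
$$\frac{mr}2g''+\frac{\kappa g}{t^2}=\frac{\varphi}{t^2}\bigl(\kappa(1+\eta\varphi)-\kappa_0(1+2\eta\varphi)\bigr)+mr\eta\,(\varphi')^2 .$$
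This is positive on all of $J$, including the endpoints, where $\varphi'\neq0$. By Taylor's theorem, for large $H$ and every integer $i$ with $t=i/H\in J$,
$$r\,g\Bigl(\frac{i-1}H\Bigr)+\Bigl(1+\frac\kappa{i^2}\Bigr)g\Bigl(\frac{i+r}H\Bigr)-m\,g\Bigl(\frac iH\Bigr)
=\frac1{H^2}\Bigl(\frac{mr}2g''(t)+\frac{\kappa g(t)}{t^2}\Bigr)+O(H^{-3})>0 .$$
Among these integers, let $i$ maximize $g(i/H)/u_i$, and let $A>0$ be the maximum. Since $g$ is negative just outside $J$, we have $g(j/H)\leq Au_j$ for $j=i-1$ and $j=i+r$. The last display then contradicts~\eqref{eq:super}.

Now consider~\eqref{eq:LS}. Write $a_i=\mu^i\psi(i)$ for $i\geq0$, where $\psi(t)=\sqrt{1+t/m}$. The weights $w_j=\mu^{-j}/m$, for $j\geq0$, form a geometric distribution with mean $r$ and variance $mr$. For $i\geq-1$,
$$S_{i+r}=c_*\mu^i\sum_{j=0}^{i+r}w_j\,\psi(i+r-j).$$
Let $\tau$ be the tangent line to the concave function $\psi$ at $i$. Replacing $\psi$ by $\tau$ bounds the sum by $\psi(i)-\mu^{-i-m}\tau(-m)$, and $\tau(-m)>0$. Since $\mu^{-1}\psi(-1)<1=a_{-1}$, it follows that $S_{i+r}/a_i<c_*$ for every $i\geq-1$.

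For large $i$, the terms with $j>i/2$ are exponentially small. Expanding the others around $i$ gives
$$\frac{S_{i+r}}{a_i}=c_*\Bigl(1+\frac{mr}2\,\frac{\psi''(i)}{\psi(i)}+O(i^{-3})\Bigr)=c_*\Bigl(1-\frac{mr}{8i^2}+O(i^{-3})\Bigr).$$
For $\rho>1$ we have $CR_\rho(f)=1+2\max\{S_{i+r}/a_i: a_i<\rho\}$, and the largest admissible $i$ is $(1+o(1))L$. Hence $\Gamma_\rho(f)\to1/4$.
\end{proof}

\section{Conclusion}

We have determined the optimal competitive ratio and all optimal strategies for one deterministic searcher on $m$ bounded rays. Each transition from $f_{n-1}$ to $f_n$ occurs at a Perron eigenvalue, where the equalizing strategy is the Perron vector. This makes it unnecessary to know the other zeros of the polynomials involved. Knowing the upper bound in advance multiplies the gain over the unbounded ratio by a factor that tends to $4\pi^2$, for every $m$.

Lemma~\ref{lem:sort} uses the fact that one searcher follows one fixed sequence of iterations. Our argument therefore does not cover several searchers or randomized strategies, and it would be interesting to find their exact optimal ratios as functions of $\rho$.

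\end{document}
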